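\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Dia}{\Diamond}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\title{Modal and one-variable logics of left-continuous t-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

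\begin{document}
\maketitle

\begin{abstract}
We prove that the one-variable fragment of first-order MTL, the logic of left-continuous t-norms, is decidable but not finitely axiomatizable. Decidability extends to local consequence in the modal logic of MTL, with either crisp or many-valued accessibility. It also extends to the involutive logic IMTL and to each extension of these logics by finitely many positive universal clauses in the language of ordered monoids. Finite countermodels are not available. Instead we obtain countermodels as complemented completions, in the style of Galatos and P\v{r}enosil, of sets of monomials in infinitely many generators. The main step is to show that these sets can be chosen finitely generated up to symmetry. The failure of finite axiomatizability comes from odd cycles of relative negations. It applies to every class of complete semilinear commutative residuated lattices which contains the complete IMTL-chains, and to the modal logics of crisp frames over MTL and IMTL.
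\end{abstract}

\section{Introduction}

When first-order logic is restricted to a single variable, the quantifiers become modal operators. If the truth values form a complete chain $\alg{A}$ and $W$ is a non-empty set, then a formula denotes a function $f\colon W \to A$, and the quantifiers send $f$ to the constant functions
\begin{align*}
  \Dia f & = \bigvee_{v \in W} f(v) & & \text{and} & \Box f & = \bigwedge_{v \in W} f(v).
\end{align*}
Over the two-element chain this is the modal logic S5. If $\alg{A}$ carries a residuated multiplication, we may also weight the quantifiers by a relation $r\colon W \times W \to A$:
\begin{align*}
  (\Dia f)(w) & = \bigvee_{v \in W} r(w,v) \cdot f(v) & & \text{and} & (\Box f)(w) & = \bigwedge_{v \in W} (r(w,v) \to f(v)).
\end{align*}
These are the operators of many-valued modal logic~\cite{BEGR} and of fuzzy description logic~\cite{Hajek05}.

Such logics are well understood over a few particular chains. The one-variable fragment of {\L}ukasiewicz logic is finitely axiomatizable and decidable~\cite{Rutledge}. The same is true of G\"odel logic~\cite{CCDR,CMRR} and of Abelian logic~\cite{MT}. Modal validity is decidable over the {\L}ukasiewicz, G\"odel, and product chains~\cite{Hajek05,CMRR,CE}. In each case the proof relies on an explicit description of the multiplication.

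The logic MTL of Esteva \& Godo~\cite{EG} allows the multiplication to be any left-continuous t-norm, or equivalently that of any bounded integral commutative residuated chain. Its first-order version is undecidable~\cite{MO}. This raises the first problem of the present paper:
\begin{center}
  Are the one-variable and modal fragments of first-order MTL decidable?
\end{center}
To the best of our knowledge neither case was known. The difficulty is that joins and meets need not be attained. For example, $\Dia(p \to \Box p)$ holds whenever $W$ is finite, but it takes the value $0$ in the G\"odel chain $[0,1]$ if the values of $p$ are positive and tend to $0$. The values in a countermodel therefore need not lie in any finitely generated monoid. By contrast, finite embeddability arguments~\cite{BvA}, hypersequent proof search~\cite{BGR}, and the recent decision procedure for totally ordered commutative monoids~\cite{DMS} all work with finitely many generators.

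Our first main result (Theorem~\ref{thm: decidability}) answers the question positively, for consequence from finitely many premises as well as for validity. The same algorithm handles the involutive logic IMTL and all classes of chains defined by finitely many positive universal clauses in the language of ordered monoids. It thus covers the $n$-contractive and weak nilpotent minimum logics, and it contains the decidability of the G\"odel logics above as a special case.

The proof builds on the complemented MacNeille completion of Galatos \& P\v{r}enosil~\cite{GP}. They construct a complete involutive residuated lattice from formal fractions $a \cdot \comp{b}$, knowing only which inequalities $a \cdot d \leq b + c$ hold. Because the fractions are join dense and their complements are meet dense, both the preservation of joins and the linearity of the completion become conditions on these inequalities. We use this idea to describe an infinite countermodel by a finite amount of data. We record only which products of truth values and their complements vanish, and we recover the chain by completion. The record can be made invariant under the symmetries of a certain ordered tree. We then use linearity to show that, up to symmetry, finitely many vanishing products account for all the others.

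The second problem concerns axioms. Cintula, Metcalfe \& Tokuda~\cite{CMT} showed that a short list of S5-like axioms captures the one-variable fragment over varieties with the superamalgamation property. They asked how to treat semilinear varieties and their chains, where further axioms are needed. For extensions of Basic Logic, H\'ajek~\cite{Hajek10} had proposed a calculus which includes the axiom $\Dia(p \cdot p) \leftrightarrow \Dia p \cdot \Dia p$. The question is thus:
\begin{center}
  Do finitely many axioms suffice for the one-variable fragment of MTL?
\end{center}
Our second main result (Theorem~\ref{thm: no axiomatization}) says that they do not. Indeed, no set of axioms and rules in a bounded number of propositional variables suffices. The same holds for IMTL, for uninorm logic, and for the modal logics of crisp frames over MTL and IMTL.

Several other ingredients are borrowed. The completion is an instance of the involutive frames of Galatos \& Jipsen~\cite{GJ} and of Girard's phase spaces~\cite{Girard}. Combining such constructions with well-quasi-orders goes back to Lafont~\cite{Lafont} and Blok \& van Alten~\cite{BvA}, and finite generation up to order-preserving maps goes back to Cohen~\cite{Cohen}. Our symmetrization is the ultrafilter form of the method of indiscernibles~\cite{EM}. Lemma~\ref{lemma: leading node} is a relative of the canonical ordering theorems of Ramsey theory~\cite{NPRV}.

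The paper proceeds as follows. Section~\ref{sec: chains} defines the logics and reduces their decision problems to systems of equations on trees. Section~\ref{sec: tables} sets up the completion. Sections~\ref{sec: decidability} and~\ref{sec: axioms} prove the two main results, and Section~\ref{sec: problems} collects some remaining questions.

\section{Residuated chains and their modal logics}
\label{sec: chains}

In this section we fix terminology and bring all of our decision problems into a single form.

\subsection{Residuated chains}

An \emph{MTL-chain} is a totally ordered commutative residuated lattice $\langle A, \wedge, \vee, \cdot, \to, 1, 0 \rangle$ whose unit $1$ is the top element and where $0$ is the bottom element. By residuation, multiplication distributes over all existing joins. We write $\comp{x} \assign x \to 0$. An \emph{IMTL-chain} is an MTL-chain which satisfies $\comp{\comp{x}} = x$. In that case $x \to y = \comp{x \cdot \comp{y}}$, and complementation exchanges joins and meets.

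\begin{definition}[Monoidal clauses]
A \emph{monoidal clause} is a universally quantified disjunction
\begin{align*}
  s_{1} \leq t_{1} \text{ or } \dots \text{ or } s_{m} \leq t_{m},
\end{align*}
where the $s_{j}$ and $t_{j}$ are possibly empty products of variables. If $\Pi$ is a finite set of monoidal clauses, then $\class{MTL}(\Pi)$ and $\class{IMTL}(\Pi)$ are the classes of \emph{complete} MTL-chains and IMTL-chains which satisfy $\Pi$.
\end{definition}

We allow $s \leq 0$ as a disjunct, since it can be written as $s \leq y$ with $y$ a fresh variable. G\"odel chains are defined by $x \leq x^{2}$ and $n$-contractive chains by $x^{n-1} \leq x^{n}$. Weak nilpotent minimum chains are defined by the clause $xy \leq 0$ or $x \leq xy$ or $y \leq xy$.

We shall pass from MTL to IMTL by the standard reflection construction~\cite{Jenei,GR}. Given an MTL-chain $\alg{A}$, place an inverted copy $\set{a'}{a \in A}$ below $A$ and put
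\begin{align*}
  a \cdot b' & \assign (a \to b)', & a' \cdot b' & \assign 1', & \comp{a} & \assign a', & \comp{a'} & \assign a.
\end{align*}
The result is an IMTL-chain $\alg{A}^{\ast}$ with zero $1'$, which is complete if $\alg{A}$ is. It extends the binary operations of $\alg{A}$ and its non-empty joins and meets. An element $x$ of $\alg{A}^{\ast}$ lies in $A$ if and only if $x^{2}$ is not the zero of $\alg{A}^{\ast}$.

\subsection{Kripke models}

Modal formulas are built from propositional variables using $\wedge, \vee, \cdot, \to, 1, 0, \Dia, \Box$.

\begin{definition}[Kripke models and local consequence]
A \emph{Kripke model} over a complete MTL-chain $\alg{A}$ consists of a non-empty set $W$, a map $r\colon W \times W \to A$, and a function $W \to A$ for each propositional variable. The propositional connectives are evaluated pointwise, and $\Dia$ and $\Box$ by the weighted formulas of the introduction. The model is \emph{crisp} if $r$ only takes the values $0$ and $1$, and \emph{universal} if $r$ only takes the value $1$.

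A formula $\varphi$ is a \emph{local consequence} of a set $\Gamma$ in a class of models if $\varphi$ has the value $1$ at each world of each of these models at which all formulas of $\Gamma$ have the value $1$.
\end{definition}

Reading $p$ as $P(x)$, $\Dia$ as $\exists x$, and $\Box$ as $\forall x$ identifies modal formulas with one-variable formulas, and universal models with first-order structures. First-order consequence from $\Gamma$ then becomes local consequence from $\set{\Box \gamma}{\gamma \in \Gamma}$ in universal models.

\subsection{Tree systems}

A \emph{tree of height $d$} is a rooted tree in which each node has depth at most $d$ and each node of depth less than $d$ has at least one child. A node may have infinitely many children.

\begin{definition}[Tree systems]
A \emph{tree system} $\Sigma$ of height $d$ in the variables $x_{1}, \dots, x_{n}$ consists of finite sets $\Sigma_{0}, \dots, \Sigma_{d}$, where the members of $\Sigma_{\ell}$ are equations of the forms
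\begin{gather*}
  x_{i} = x_{j} \cdot x_{k}, \qquad x_{i} = x_{j} \vee x_{k}, \qquad x_{i} = \comp{x_{j}}, \qquad x_{i} = 0, \\
  x_{i} = {\uparrow} x_{j} \ \text{ (if $\ell > 0$)}, \qquad x_{i} = \textstyle\bigvee x_{j} \ \text{ (if $\ell < d$)}.
\end{gather*}
A \emph{solution} of $\Sigma$ in an IMTL-chain $\alg{A}$ is a tree of height $d$ with values $a_{1}(s), \dots, a_{n}(s) \in A$ at each node $s$, such that $a_{1}(\rt) \neq 0$ and $\Sigma_{\ell}$ holds at each node of depth $\ell$. Here ${\uparrow} x_{j}$ denotes the value of $x_{j}$ at the parent, and $\bigvee x_{j}$ denotes the join of its values at the children, which is required to exist.
\end{definition}

Adding a variable if necessary, we always assume that $\Sigma_{0}$ contains an equation $x_{i} = 0$. By introducing variables for subterms, we may use arbitrary equations and inequalities between terms built from the operations of IMTL-chains, ${\uparrow}$, $\bigvee$, and its De~Morgan dual $\bigwedge$.

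\begin{proposition}[Reduction to tree systems] \label{prop: reduction}
Consider the class of all, all crisp, or all universal models over $\class{MTL}(\Pi)$ or over $\class{IMTL}(\Pi)$. From $\Pi$, a finite set $\Gamma$, and $\varphi$ one can compute a tree system $\Sigma$ and a finite set of monoidal clauses $\Pi'$ with the following property: $\varphi$ fails to be a local consequence of $\Gamma$ in this class if and only if $\Sigma$ has a solution in a member of $\class{IMTL}(\Pi')$.
\end{proposition}

\begin{proof}
We begin with $\class{IMTL}(\Pi)$, where we take $\Pi' \assign \Pi$. Introduce a variable $x_{\psi}$ for each subformula $\psi$ of $\Gamma \cup \{ \varphi \}$. At every depth impose the equations for the propositional connectives, such as $x_{\psi \to \chi} = x_{\psi} \to x_{\chi}$. At the root impose $x_{\gamma} = 1$ for $\gamma \in \Gamma$ and $x_{1} = \comp{x_{\varphi}}$.

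For arbitrary models let $d$ be the largest modal depth in $\Gamma \cup \{ \varphi \}$. Take one more variable $\rho$, and at each depth less than $d$ impose
\begin{align*}
  x_{\Dia \psi} & = \textstyle\bigvee (\rho \cdot x_{\psi}) & & \text{and} & x_{\Box \psi} & = \textstyle\bigwedge (\rho \to x_{\psi}).
\end{align*}
For crisp models also impose $\rho \vee (\rho \to 0) = 1$ everywhere. A countermodel at a world $w_{0}$ gives a solution on the tree of sequences of worlds $(w_{0}, \dots, w_{\ell})$ with $\ell \leq d$. At such a node $x_{\psi}$ is the value of $\psi$ at $w_{\ell}$, and $\rho$ is $r(w_{\ell-1}, w_{\ell})$, or $1$ at the root. Conversely, a solution gives a model on its set of nodes, where $r(s,t)$ is the value of $\rho$ at $t$ if $t$ is a child of $s$, and $0$ otherwise. By induction, $x_{\psi}$ is the value of $\psi$ at a node of depth $\ell$ whenever $\psi$ has modal depth at most $d - \ell$. This is therefore a countermodel at the root.

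For universal models let $d \assign 1$. At the root impose $x_{\Dia \psi} = x_{\psi} \vee \bigvee x_{\psi}$ and $x_{\Box \psi} = x_{\psi} \wedge \bigwedge x_{\psi}$. At depth $1$ impose $x_{\Dia \psi} = {\uparrow} x_{\Dia \psi}$ and $x_{\Box \psi} = {\uparrow} x_{\Box \psi}$. The same tree of sequences turns a countermodel into a solution, and each solution is a universal countermodel on its set of nodes.

For $\class{MTL}(\Pi)$ we modify these systems. Add a variable $z$ with $z = z \cdot z$, $z \leq \rho$, and $z \leq x_{\psi}$ at all nodes, and $z = {\uparrow} z$ away from the root. Use $z$ in place of $0$ in the equation for the formula $0$ and in the crispness equation. Replace $x_{1} = \comp{x_{\varphi}}$ by $x_{1} = z \wedge \comp{x_{\varphi}}$. Let $\Pi'$ be obtained by adding to each clause of $\Pi$ the disjunct $x^{2} \leq 0$ for each of its variables $x$.

A countermodel over $\alg{A} \in \class{MTL}(\Pi)$ now gives a solution in $\alg{A}^{\ast} \in \class{IMTL}(\Pi')$, with $z$ the bottom of $\alg{A}$. Conversely, in a solution in a member of $\class{IMTL}(\Pi')$ the variable $z$ denotes a fixed non-zero idempotent. The interval $[z,1]$ is closed under the binary operations and under non-empty joins and meets, so it is a complete MTL-chain. It satisfies $\Pi$ because $x^{2} \geq z > 0$ for all of its elements. The solution yields a countermodel over $[z,1]$ as before.
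\end{proof}

\section{Complemented completions of tables}
\label{sec: tables}

We now put the completion of~\cite{GP} into the form in which we need it. Let $\Mon(X)$ be the free commutative monoid on a set $X$. Its elements are called \emph{monomials}.

\begin{definition}[Tables and their completions]
A \emph{table} is a non-empty set $R \subseteq \Mon(X)$. For $Y \subseteq \Mon(X)$ let
\begin{align*}
  Y^{\perp} \assign \set{w \in \Mon(X)}{uw \in R \text{ for all } u \in Y}.
\end{align*}
The \emph{complemented completion} $R^{\Delta}$ consists of the sets $Y$ with $Y = Y^{\perp\perp}$, ordered by inclusion, with
\begin{align*}
  Y \cdot Z & \assign (YZ)^{\perp\perp}, & \comp{Y} & \assign Y^{\perp}, & 1 & \assign \{ 1 \}^{\perp\perp}, & 0 & \assign R.
\end{align*}
For a monomial $u$ we write $[u] \assign \{ u \}^{\perp\perp}$.
\end{definition}

A table lists the monomials which are meant to be below $0$. For example, let $X$ consist of the elements of a commutative bimonoid and their formal complements, and let $R$ consist of the fractions $a_{1} \cdots a_{m} \cdot \comp{b_{1}} \cdots \comp{b_{k}}$ such that $a_{1} \cdots a_{m} \leq b_{1} + \dots + b_{k}$. Then $R^{\Delta}$ is the completion of Galatos \& P\v{r}enosil.

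In general, $R^{\Delta}$ is the Galois algebra of the involutive frame which has $\Mon(X)$ on both sides and relates $u$ to $w$ when $uw \in R$. It is thus a complete commutative involutive residuated lattice in which $[uv] = [u] \cdot [v]$ (see~\cite[Subsection~3.2]{GP} or~\cite{GJ}). Directly from the definitions, the elements $[u]$ are join dense, the elements $\comp{[w]} = \{ w \}^{\perp}$ are meet dense, and
\begin{equation} \label{eq: polarity}
  [u] \leq \comp{[w]} \iff uw \in R.
\end{equation}
In particular, $[u] \leq 0$ if and only if $u \in R$. The next two statements adapt the treatment of admissible joins and of positive universal clauses in~\cite[Sections~3 and~5]{GP}.

\begin{lemma}[Joins and complements in the completion] \label{lemma: equations}
Let $u$, $v$, and $v_{i}$ for $i \in I$ be monomials. Then in $R^{\Delta}$:
\begin{enumerate}[(i)]
\item $[u] = \bigvee_{i \in I} [v_{i}]$ if and only if for each $w$ we have $uw \in R \iff (v_{i} w \in R$ for all $i \in I)$,
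\item $[u] = \comp{[v]}$ if and only if $uv \in R$ and for all $w, w'$ we have $uw \in R ~\&~ vw' \in R \implies ww' \in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq: polarity}, the condition in (i) says that the two sides lie below the same elements $\comp{[w]}$, and these are meet dense. In (ii), the condition $uv \in R$ says that $[u] \leq \comp{[v]}$. The implication says that each $[w']$ below $\comp{[v]}$ lies below each $\comp{[w]}$ above $[u]$. By density this means that $\comp{[v]} \leq [u]$.
\end{proof}

\begin{definition}[Respecting a clause]
A table $R$ \emph{respects} the clause $s_{1} \leq t_{1}$ or \dots\ or $s_{m} \leq t_{m}$ if, whenever monomials are substituted for its variables and $w_{1}, \dots, w_{m}$ are monomials,
\begin{align*}
  t_{j} w_{j} \in R \text{ for all } j \implies s_{j} w_{j} \in R \text{ for some } j.
\end{align*}
We write $\Pi^{+}$ for $\Pi$ together with the clause $x \leq 1$ and the clause $x \leq y$ or $y \leq x$.
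\end{definition}

\begin{proposition}[Chains from tables] \label{prop: chains}
If a table $R$ respects each clause in $\Pi^{+}$, then $R^{\Delta} \in \class{IMTL}(\Pi)$.
\end{proposition}

\begin{proof}
By~\eqref{eq: polarity} and meet density, each clause of $\Pi^{+}$ holds for elements of the form $[u]$. These elements therefore form a chain below $1$. Joins of subsets of a chain are pairwise comparable, so $R^{\Delta}$ is a chain with top $1$ and bottom $\comp{1} = 0$.

Suppose that a clause of $\Pi$ fails at a tuple $\vec{b}$, so that $s_{j}(\vec{b}) > t_{j}(\vec{b})$ for all $j$. The tuples $\vec{c} \leq \vec{b}$ with entries of the form $[u]$ form a directed set, which is non-empty because $[u] = 0$ for $u \in R$. Since multiplication distributes over joins, $s_{j}(\vec{b})$ is the join of the elements $s_{j}(\vec{c})$. Some $\vec{c}$ thus satisfies $s_{j}(\vec{c}) > t_{j}(\vec{b}) \geq t_{j}(\vec{c})$ for all $j$, a contradiction.
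\end{proof}

\section{Decidability}
\label{sec: decidability}

Throughout this section $\Sigma$ is a tree system of height $d$ in $n$ variables and $\Pi$ is a finite set of monoidal clauses. We show that if $\Sigma$ has a solution, then it has one in the completion of a finitely described table.

\subsection{Certificates: definition}

Our solutions will all live on one tree $T$ of height $d$. Its root is $-\infty$, and its other nodes are distinct rational numbers, each with a \emph{label} in $\{ 1, \dots, n \}$. We require that for each node $s$ of depth less than $d$ and each $j$, the children of $s$ with label $j$ form a dense subset of the interval $(s, \infty)$. To build $T$, choose pairwise disjoint dense sets $D_{\ell,s,j} \subseteq \Q$ for $\ell < d$, $s \in \Q \cup \{ -\infty \}$, and $1 \leq j \leq n$. If $s$ is a node of depth $\ell$, let its children with label $j$ be the elements of $D_{\ell,s,j} \cap (s, \infty)$.

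The symbol $<$ between nodes always denotes the numerical order. Informally, a child with label $j$ approximates the join of $x_{j}$ closely enough for the purposes of all smaller nodes.

A \emph{subtree} is a finite subset of $T$ which contains the root and is closed under parents. An \emph{embedding} of a subtree is a map into $T$ which preserves the root, parents, labels, and $<$. By density, the subtrees are up to isomorphism exactly the finite labelled rooted trees with nodes of depth at most $d$, linearly ordered so that parents precede their children.

From now on $X \assign \set{x_{i}(s)}{1 \leq i \leq n \text{ and } s \in T}$. A monomial is \emph{supported} on a set of nodes if it only involves generators at these nodes. The least subtree on which $u$ is supported is denoted $F(u)$. Embeddings act on monomials by renaming generators, and we define a quasi-order by
\begin{align*}
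  u \sqsubseteq v \iff h(u) \text{ divides } v \text{ for some embedding } h \text{ of } F(u).
\end{align*}
Such an $h$ maps $F(u)$ into $F(v)$. Whether $u \sqsubseteq v$ can therefore be decided from the isomorphism types of $u$ and $v$, which are finite objects.

\begin{definition}[Certificates]
A \emph{certificate} for $\Sigma$ and $\Pi$ is a table $R \subseteq \Mon(X)$ with the following properties.
\begin{enumerate}
\item[(C1)] There is a finite set $B$ such that $R = \set{v}{b \sqsubseteq v \text{ for some } b \in B}$.
\item[(C2)] $R$ respects $\Pi^{+}$, and $x_{1}(\rt) \notin R$.
\item[(C3)] For each node $s$ of depth $\ell$ and each equation of $\Sigma_{\ell}$ not of the form $x_{i} = \bigvee x_{j}$, the table $R$ satisfies the condition of Lemma~\ref{lemma: equations} which expresses this equation at $s$.
\item[(C4)] For each node $s$ of depth $\ell$, each equation $x_{i} = \bigvee x_{j}$ in $\Sigma_{\ell}$, each child $t$ of $s$, and each monomial $w$,
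\begin{align*}
  x_{i}(s) w \in R \implies x_{j}(t) w \in R.
\end{align*}
The converse implication holds whenever $t$ has label $j$ and is greater than each node of $F(w)$.
\end{enumerate}
\end{definition}

In (C3), complements are covered by part (ii) of the lemma. The other equations are covered by part (i) with an index set of size $0$, $1$, or $2$. For example, $x_{i} = x_{j} \cdot x_{k}$ becomes the condition that $x_{i}(s) w \in R \iff x_{j}(s) x_{k}(s) w \in R$ for each $w$.

\begin{proposition}[Certificates yield solutions] \label{prop: certificates yield solutions}
If $R$ is a certificate, then $R^{\Delta} \in \class{IMTL}(\Pi)$ and $a_{i}(s) \assign [x_{i}(s)]$ is a solution of $\Sigma$ on $T$.
\end{proposition}

\begin{proof}
By (C2) and Proposition~\ref{prop: chains} we have $R^{\Delta} \in \class{IMTL}(\Pi)$ and $a_{1}(\rt) \neq 0$. Each node $s$ of depth less than $d$ has arbitrarily large children with label $j$. Hence (C4) implies that $x_{i}(s) w \in R$ if and only if $x_{j}(t) w \in R$ for all children $t$ of $s$. All the equations now hold by (C3) and Lemma~\ref{lemma: equations}.
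\end{proof}

\begin{proposition}[Recognizing certificates] \label{prop: recognizing}
It is decidable whether the table generated as in (C1) by a given finite non-empty set $B$ is a certificate.
\end{proposition}

\begin{proof}
The condition $x_{1}(\rt) \notin R$ can be checked directly. The remaining conditions split into finitely many schemes of implications. Each scheme has finitely many premises and concludes with a finite disjunction. Each premise and each disjunct states that a certain product lies in $R$. The factors of these products are variable monomials and generators at no more than two distinguished nodes.

Suppose that some instance fails. For each premise choose a divisor of the form $h(b)$ with $b \in B$, and let $c$ be the product of these divisors. Replace each variable monomial $w$ by $\gcd(w,c)$. Each premise is still divisible by its chosen divisor, since an exponent is only ever lowered to the corresponding exponent of $c$. The products in the conclusion are replaced by divisors of themselves, so they stay outside $R$. The side condition in (C4) is also preserved.

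There is thus a failing instance whose monomials have degree at most that of $c$, and this degree has a bound computable from $B$, $\Sigma$, and $\Pi$. Such instances are supported on subtrees of bounded size. We can list them up to isomorphism and check each one.
\end{proof}

\subsection{Certificates: invariant tables}
\label{subsec: invariant}

Suppose now that $\Sigma$ has a solution on a tree $S$ in an IMTL-chain $\alg{A}$ which satisfies $\Pi$. We do not assume that $\alg{A}$ is complete. We extract a table on $T$ from this solution.

Let $\sigma \in S$ have depth less than $d$ and let $1 \leq j \leq n$. As $\tau'$ ranges over the children of $\sigma$, the sets
\begin{align*}
  \set{\tau}{\tau \text{ is a child of } \sigma \text{ and } a_{j}(\tau) \geq a_{j}(\tau')}
\end{align*}
are non-empty and form a chain. Choose an ultrafilter $U_{\sigma,j}$ on the set of children of $\sigma$ which contains all of them.

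A \emph{placement} of a subtree $F = \{ s_{0} < \dots < s_{m} \}$ is a map $e\colon F \to S$, not necessarily injective, which preserves the root and parents. It gives each monomial $u$ supported on $F$ a value $u^{e} \in A$, by sending $x_{i}(s)$ to $a_{i}(e(s))$. We say that a property holds for \emph{almost all} placements if it holds
\begin{center}
  for almost all $e(s_{1})$, for almost all $e(s_{2})$, \dots, for almost all $e(s_{m})$,
\end{center}
in this order. If $s_{i}$ has parent $s$ and label $j$, the quantifier over $e(s_{i})$ refers to the ultrafilter $U_{e(s),j}$. This is legitimate because $s < s_{i}$.

This iterated quantifier commutes with Boolean connectives and only depends on the isomorphism type of $F$. If a property only concerns a smaller subtree, then the quantifiers over the remaining nodes are vacuous. The following definitions are therefore independent of the choice of a subtree on which the monomials are supported:
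\begin{align*}
  u \preccurlyeq v & \iff u^{e} \leq v^{e} \text{ for almost all } e, \\
  u \in R & \iff u^{e} = 0 \text{ for almost all } e.
\end{align*}

\begin{lemma}[The table of a solution] \label{lemma: table of a solution}
The relation $\preccurlyeq$ is a total preorder compatible with multiplication. The set $R$ is a downset of $\preccurlyeq$ and is closed under multiples. If $u$ and $v$ are supported on a subtree $F$ and $h$ is an embedding of $F$, then
\begin{align*}
  u \preccurlyeq v & \iff h(u) \preccurlyeq h(v) & & \text{and} & u \in R & \iff h(u) \in R.
\end{align*}
Moreover, $R$ is a table which satisfies (C2), (C3), and (C4).
\end{lemma}

\begin{proof}
The first three claims follow from the properties of the quantifier listed above. The set $R$ is non-empty because $\Sigma_{0}$ contains an equation $x_{i} = 0$. Each instance of (C2), of (C3), or of the first implication in (C4) is a Boolean combination of finitely many statements $u \in R$. For each placement $e$ it is true if these statements are read as $u^{e} = 0$, because we started from a solution in a chain which satisfies $\Pi^{+}$. It is therefore true of $R$.

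It remains to prove the converse implication in (C4). Let $F$ consist of $F(w)$, the node $t$, and its ancestors. Then $t$ is the greatest node of $F$ and $t \notin F(w)$, so the quantifier over $e(t)$ is innermost and $w^{e}$ does not depend on $e(t)$. Fix the placement of the other nodes, and suppose that $a_{j}(\tau) \cdot w^{e} = 0$ for $U_{e(s),j}$-almost all $\tau$. By the choice of the ultrafilter, for each child $\tau'$ of $e(s)$ there is such a $\tau$ with $a_{j}(\tau) \geq a_{j}(\tau')$. Hence
\begin{align*}
  a_{i}(e(s)) \cdot w^{e} = \bigvee_{\tau'} a_{j}(\tau') \cdot w^{e} = 0.
\end{align*}
Applying the outer quantifiers shows that $x_{j}(t) w \in R$ implies $x_{i}(s) w \in R$.
\end{proof}

\subsection{Certificates: finite generation}

We keep the notation of Subsection~\ref{subsec: invariant} and prove that $R$ satisfies (C1). Recall that a quasi-order is a \emph{well-quasi-order} if each of its subsets $Y$ has a \emph{finite basis}, i.e.\ a finite subset such that each element of $Y$ lies above one of its members. Finite products of well-quasi-orders are well-quasi-orders. By Higman's lemma~\cite{Higman}, the finite words over a well-quasi-order are well-quasi-ordered, where a word lies below another if it is letterwise below one of its subsequences.

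For $d \leq 1$ these facts show that $\sqsubseteq$ is a well-quasi-order. For larger $d$ they do not apply, because the descendants of different nodes can be interleaved arbitrarily. We use the totality of $\preccurlyeq$ to undo this interleaving.

Let $F$ be a subtree and let $t \in F$ have parent $s$. We write $F_{t}$ for the set consisting of $t$ and its descendants in $F$, and $m$ for the size of this set. The set $F_{t}$ together with the ancestors of $t$ is a subtree. A \emph{copy} of $F_{t}$ is its image $\vec{z} = (z_{1} < \dots < z_{m})$ under an embedding of this subtree which fixes the ancestors of $t$. If $b$ is a monomial supported on $F_{t}$, we write $b(\vec{z})$ for its image. By density, each increasing $m$-tuple of reals in $(s, \infty)$ can be approximated arbitrarily well by copies which avoid any given finite set.

\begin{lemma}[Leading nodes] \label{lemma: leading node}
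For each monomial $b$ supported on $F_{t}$ there is an index $i$ such that one of the following holds:
\begin{enumerate}[(i)]
\item $b(\vec{z}) \preccurlyeq b(\vec{z}\,')$ for all disjoint copies $\vec{z}$ and $\vec{z}\,'$ with $z_{i} < z'_{i}$,
\item $b(\vec{z}\,') \preccurlyeq b(\vec{z})$ for all disjoint copies $\vec{z}$ and $\vec{z}\,'$ with $z_{i} < z'_{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two disjoint copies \emph{close} if $\max(z_{k}, z'_{k}) < \min(z_{k+1}, z'_{k+1})$ for all $k < m$. The \emph{sign} of a close pair $(\vec{z}, \vec{z}\,')$ is the vector of signs of the differences $z'_{k} - z_{k}$. It determines the isomorphism type of the subtree generated by the two copies. By Lemma~\ref{lemma: table of a solution} it thus determines whether $b(\vec{z}) \preccurlyeq b(\vec{z}\,')$. Let $P \subseteq \{ +, - \}^{m}$ be the set of signs for which this inequality holds.

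Let $\xi, \eta \in P$, and let $\zeta_{k} \in \{ \xi_{k}, \eta_{k} \}$ for each $k$. Choosing the three $k$-th coordinates in a suitable order for each $k$, we find pairwise close copies $\vec{z}, \vec{z}\,', \vec{z}\,''$ such that $(\vec{z}, \vec{z}\,')$, $(\vec{z}\,', \vec{z}\,'')$, and $(\vec{z}, \vec{z}\,'')$ have the signs $\xi$, $\eta$, and $\zeta$. Transitivity gives $\zeta \in P$. It follows that $P$ is the product of its $m$ projections. Totality gives $P \cup -P = \{ +, - \}^{m}$, so $|P| \geq 2^{m-1}$ and at most one projection is a singleton. For some $i$ the set $P$ therefore contains all vectors with $i$-th entry $+$, or all vectors with $i$-th entry $-$. This proves (i) or (ii) for close pairs.

Now let $\vec{z}$ and $\vec{z}\,'$ be any disjoint copies with $z_{i} < z'_{i}$. Along the line segment from $\vec{z}$ to $\vec{z}\,'$ in $\mathbb{R}^{m}$, the $i$-th coordinate increases strictly and the gaps between consecutive coordinates are bounded away from zero. Subdivide the segment finely and approximate the interior division points by copies. This yields a sequence of copies from $\vec{z}$ to $\vec{z}\,'$ in which consecutive terms are close and the $i$-th coordinate increases. The claim follows by transitivity.
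\end{proof}

We call the $i$-th node of $F_{t}$ a \emph{leading node} of $b$.

\begin{lemma}[Contraction] \label{lemma: contraction}
Let $b$ be supported on $F_{t}$. Let $I \subseteq (s, \infty)$ be an open interval which contains a leading node of $b$ and no node of $F \setminus F_{t}$, and let $\vec{z}$ be a copy of $F_{t}$ inside $I$. Then for each monomial $v$ supported on $F \setminus F_{t}$
\begin{align*}
  v b \in R \iff v \, b(\vec{z}) \in R.
\end{align*}
\end{lemma}

\begin{proof}
Choose copies $\vec{z}^{\,-}$ and $\vec{z}^{\,+}$ inside $I$ and disjoint from $F_{t}$, the first entirely below the leading node and the second entirely above it. By Lemma~\ref{lemma: leading node}, the monomial $vb$ lies between $v \, b(\vec{z}^{\,-})$ and $v \, b(\vec{z}^{\,+})$ in the preorder $\preccurlyeq$. Since $I$ avoids $F \setminus F_{t}$, both of these monomials are images of $v \, b(\vec{z})$ under embeddings. They thus both lie in $R$ if $v \, b(\vec{z})$ does, and both lie outside $R$ otherwise. The claim follows because $R$ is a downset.
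\end{proof}

Let $\ell \geq 1$. A node $t$ is \emph{compact} in $F$ if $F_{t}$ is an interval of the chain $\langle F, < \rangle$. A monomial $u$ is \emph{$\ell$-compact} if all nodes of $F(u)$ of depth at least $\ell$ are compact in $F(u)$. If $Z$ is a set of nodes of $F(u)$ of depth $\ell$, then $u \setminus Z$ denotes the result of deleting from $u$ all generators at the nodes of $Z$ and at their descendants.

\begin{lemma}[Compact forms] \label{lemma: compact forms}
For each monomial $u$ there is an $\ell$-compact monomial $u'$ and a bijection $g\colon F(u) \to F(u')$ preserving the root and parents such that for each set $Z$ of nodes of $F(u)$ of depth $\ell$
\begin{align*}
  u \setminus Z \in R \iff u' \setminus g(Z) \in R.
\end{align*}
\end{lemma}

\begin{proof}
We treat the nodes of depth at least $\ell$ one at a time, in order of increasing depth. To treat $t$, let $u$ be the current monomial and $F \assign F(u)$. Write $u = vb$ with $b$ supported on $F_{t}$ and $v$ supported on $F \setminus F_{t}$, and replace $b$ by $b(\vec{z})$ as in Lemma~\ref{lemma: contraction}. If $t$ or one of its ancestors lies in $Z$, then $u \setminus Z$ is unchanged. Otherwise $u \setminus Z = v' b$ for a divisor $v'$ of $v$, and it is replaced by $v' \, b(\vec{z})$. In both cases membership in $R$ is unaffected.

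In terms of the order, this step deletes all of $F_{t}$ except for the leading node and then expands the leading node into an interval. The image of $t$ is thus compact. If $t'$ was treated earlier, then $F_{t}$ is either contained in $F_{t'}$ or disjoint from it, so $t'$ remains compact.
\end{proof}

\begin{lemma}[Compact monomials are well-quasi-ordered] \label{lemma: wqo}
For all $\ell \geq 1$ and $K \geq 1$, the set $M_{\ell,K}$ of $\ell$-compact monomials $u$ such that $F(u)$ has at most $K$ nodes of depth less than $\ell$ is well-quasi-ordered by $\sqsubseteq$.
\end{lemma}

\begin{proof}
Let $u \in M_{\ell,K}$ and $F \assign F(u)$. If $t \in F$ has depth at least $\ell$, then in increasing order $F_{t}$ consists of $t$ followed by the sets $F_{t'}$ for its children $t'$, one after another. Define the \emph{code} of $t$ to consist of its label, the vector in $\N^{n}$ of exponents of $u$ at $t$, and the word of codes of its children. Compare codes componentwise, using equality for labels and Higman's order for words. By downward induction on the depth, the codes at each depth are well-quasi-ordered.

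The nodes of $F$ of depth less than $\ell$ form a subtree $E$. There are finitely many possible isomorphism types of $E$, so it suffices to consider one of them. Each set $F_{t}$ with $t$ of depth $\ell$ lies in a single gap of $E$, counting the gap after the last node. Describe $u$ by its exponent vectors on $E$ and by one word for each gap. This word lists the parent and the code of each node of depth $\ell$ in the gap. With parents compared by equality, these descriptions range over a finite product of well-quasi-orders. If the description of $u$ lies below that of $v$, then the matchings of letters combine into an embedding which witnesses $u \sqsubseteq v$.
\end{proof}

\begin{proposition}[Finite generation] \label{prop: finite generation}
The table $R$ satisfies (C1).
\end{proposition}

\begin{proof}
Call $u \in R$ \emph{minimal} if no proper divisor of $u$ lies in $R$. We show by induction on $\ell \leq d+1$ that there is a $K_{\ell}$ such that $F(u)$ has at most $K_{\ell}$ nodes of depth less than $\ell$ for each minimal $u$. We may take $K_{1} \assign 1$.

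Given $K_{\ell}$, choose a finite basis of $R \cap M_{\ell,K_{\ell}}$ by Lemma~\ref{lemma: wqo}, and let $N$ bound the size of $F(b)$ for $b$ in this basis. Let $u$ be minimal, and take $u'$ and $g$ from Lemma~\ref{lemma: compact forms}. Then $u' \in R \cap M_{\ell,K_{\ell}}$, so $h(b)$ divides $u'$ for some $b$ in the basis and some embedding $h$. Let $Z$ consist of the nodes of $F(u)$ of depth $\ell$ whose $g$-image lies outside the subtree $h(F(b))$. Then $h(b)$ divides $u' \setminus g(Z)$. Hence $u' \setminus g(Z) \in R$ and $u \setminus Z \in R$. If $Z$ were non-empty, then $u \setminus Z$ would be a proper divisor of $u$, by the definition of $F(u)$. Thus $Z$ is empty, $F(u)$ has at most $N$ nodes of depth $\ell$, and we may take $K_{\ell+1} \assign K_{\ell} + N$.

All minimal monomials therefore lie in $M_{d+1,K_{d+1}}$, and so they have a finite basis $B$. Each element of $R$ is a multiple of a minimal monomial and hence lies above a member of $B$. Conversely, $R$ is an upset of $\sqsubseteq$ by Lemma~\ref{lemma: table of a solution}.
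\end{proof}

\subsection{The decision procedure}

\begin{theorem}[Solvability of tree systems] \label{thm: tree systems}
The following are equivalent, and it is decidable from $\Sigma$ and $\Pi$ whether they hold:
\begin{enumerate}[(i)]
\item $\Sigma$ has a solution in an IMTL-chain which satisfies $\Pi$,
\item there is a certificate for $\Sigma$ and $\Pi$,
\item $\Sigma$ has a solution in a complete IMTL-chain which satisfies $\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lemma: table of a solution} and Proposition~\ref{prop: finite generation} show that (i) implies (ii). Proposition~\ref{prop: certificates yield solutions} shows that (ii) implies (iii), which trivially implies (i). Condition (ii) is semidecidable by Proposition~\ref{prop: recognizing}. Condition (i) states that a certain computable sentence of classical first-order logic is satisfiable. This sentence has one sort for the chain, one sort for each level of the tree, and function symbols for the operations, the parent maps, and the $a_{i}$. By G\"odel's completeness theorem, the failure of (i) is semidecidable too.
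\end{proof}

Together with Proposition~\ref{prop: reduction}, this proves the first main result.

\begin{theorem}[Decidability of modal and one-variable logics] \label{thm: decidability}
Let $\Pi$ be a finite set of monoidal clauses. Local consequence from finitely many premises is decidable for the classes of all, all crisp, and all universal Kripke models over $\class{MTL}(\Pi)$, and likewise over $\class{IMTL}(\Pi)$. The algorithm is uniform in $\Pi$.
\end{theorem}

By the standard completeness theorem of Montagna \& Ono~\cite{MO}, first-order consequence over MTL-chains coincides with first-order consequence over the chains on $[0,1]$ given by left-continuous t-norms. Local consequence is a special case of first-order consequence, with a constant for the chosen world and with crispness as an additional premise where needed. Taking $\Pi = \emptyset$ thus yields the following corollary.

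\begin{corollary}[Logics of left-continuous t-norms]
The one-variable fragment of the first-order logic of left-continuous t-norms is decidable. So are their local modal logics, with either crisp or many-valued accessibility.
\end{corollary}

\section{Axiomatizability}
\label{sec: axioms}

We turn to the second problem. In this section integrality is not assumed, and $0$ is an arbitrary constant of a commutative residuated lattice. Such a lattice is \emph{semilinear} if it is a subdirect product of chains. If $\alg{A}$ is complete and $W$ is non-empty, the \emph{functional algebra} $\alg{A}^{W}$ is the direct power expanded by the unweighted operators $\Dia$ and $\Box$ of the introduction.

We exhibit a sequence of valid inequalities, indexed by odd $k$. We then refute the $k$-th one in an algebra all of whose subalgebras with fewer than $k$ generators embed into functional algebras.

\subsection{Odd cycles of negations}

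Define terms in the variables $p, q_{1}, q_{2}, \dots$ by $f_{0} \assign p$, $g_{0} \assign p$, and
\begin{align*}
  f_{i} & \assign f_{i-1} \to \Box q_{i}, & g_{i} & \assign g_{i-1} \to q_{i}, & \delta_{i} & \assign \Dia q_{i} \to \Box q_{i}.
\end{align*}
Consider the following modal forms of the Kleene inequality $x \wedge \neg x \leq y \vee \neg y$:
\begin{align*}
  \Dia (p \wedge f_{k}) & \leq \Box (p \vee f_{k}), \tag{$\kappa_{k}$} \\
  \delta_{1} \cdots \delta_{k} \cdot \Dia (p \wedge g_{k}) & \leq \Box (p \vee g_{k}). \tag{$\lambda_{k}$}
\end{align*}

\begin{fact} \label{fact: valid}
Let $k$ be odd. Then $(\kappa_{k})$ holds in each functional algebra over a complete semilinear commutative residuated lattice, and $(\lambda_{k})$ holds at each world of each crisp Kripke model over a complete MTL-chain.
\end{fact}

\begin{proof}
In a functional algebra the $\Box q_{i}$ are constant. Hence $f_{k}$ is computed pointwise from $p$ by a polynomial $f$, which is antitone because $k$ is odd. In a chain either $x \leq y$ or $f(x) \leq f(y)$, so $x \wedge f(x) \leq y \vee f(y)$. This inequality passes to subdirect products. Taking the join over the values $x$ of $p$ and the meet over its values $y$ gives $(\kappa_{k})$.

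For $(\lambda_{k})$, evaluate the $\delta_{i}$ at a world $w$, and let $u$ and $v$ be successors of $w$. It suffices to show that $\delta_{1} \cdots \delta_{k} \cdot (p \wedge g_{k})(u) \leq (p \vee g_{k})(v)$. This is clear if $p(u) \leq p(v)$, so suppose that $g_{0}(v) \leq g_{0}(u)$. We have $\delta_{i} \cdot q_{i}(u) \leq q_{i}(v)$ and $\delta_{i} \cdot q_{i}(v) \leq q_{i}(u)$. Moreover, $e \cdot a \leq a'$ and $\delta \cdot b' \leq b$ together imply $e \cdot \delta \cdot (a' \to b') \leq a \to b$. We obtain in turn $\delta_{1} \cdot g_{1}(u) \leq g_{1}(v)$, then $\delta_{1} \delta_{2} \cdot g_{2}(v) \leq g_{2}(u)$, and so on. Since $k$ is odd, we end with $\delta_{1} \cdots \delta_{k} \cdot g_{k}(u) \leq g_{k}(v)$.
\end{proof}

\subsection{Chains with an odd cycle}

Fix an odd $k \geq 3$ and read indices modulo $k$. Choose $\alpha_{1}, \dots, \alpha_{k} \in (\frac{1}{4}, \frac{1}{2})$ such that $1, \alpha_{1}, \dots, \alpha_{k}$ are linearly independent over $\Q$, and let
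\begin{align*}
  \beta_{i} \assign 1 - \alpha_{i} - \alpha_{i+1}.
\end{align*}
The $2k$ numbers $\alpha_{i}$ and $\beta_{i}$ are distinct and lie in $(0, \frac{1}{2})$.

Let $G$ be one of the ordered groups $\{ 0 \}$ and $\Z$. The chain $\alg{C}(G)$ consists of the pairs $\pair{t}{\pm \infty}$ for $t \in [0,1]$, together with the pairs $\pair{\alpha_{i}}{g}$ and $\pair{1 - \alpha_{i}}{g}$ for $g \in G$. We call the first component the \emph{weight}. The order and the complementation are
\begin{align*}
  \pair{t}{g} < \pair{t'}{g'} & \iff t > t' \text{ or } (t = t' \text{ and } g < g'), & \comp{\pair{t}{g}} & \assign \pair{1-t}{-g}.
\end{align*}
This chain is complete, being a lexicographic sum of complete chains over a complete chain. Its top is $1 \assign \pair{0}{\infty}$ and its bottom is $0 \assign \pair{1}{-\infty}$.

We define a commutative multiplication with unit $1$. If $a = \pair{t}{g}$ and $b = \pair{t'}{g'}$ are both distinct from $1$, let
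\begin{align*}
  a \cdot b \assign \begin{cases}
    0 & \text{if } t + t' > 1, \text{ or } t + t' = 1 \text{ and } g \leq -g', \\
    \pair{1}{\infty} & \text{if } t + t' = 1 \text{ and } g > -g', \\
    \pair{t+t'}{-\infty} & \text{if } t + t' < 1,
  \end{cases}
\end{align*}
with the following \emph{exceptions} to the last case:
\begin{align*}
  \pair{\alpha_{i}}{g} \cdot \pair{\alpha_{i+1}}{g'} & \assign \pair{1 - \beta_{i}}{\infty} \quad \text{if } g > -g', \\
  \pair{\alpha_{i}}{g} \cdot \pair{\beta_{i}}{\infty} & \assign \pair{1 - \alpha_{i+1}}{g}, \\
  \pair{\alpha_{i+1}}{g} \cdot \pair{\beta_{i}}{\infty} & \assign \pair{1 - \alpha_{i}}{g}.
\end{align*}
In all cases the weight of $a \cdot b$ is $\min(1, t+t')$.

\begin{fact}
$\alg{C}(G)$ is a complete IMTL-chain with $a \to b = \comp{a \cdot \comp{b}}$.
\end{fact}

\begin{proof}
We first show that the relation $ab > \comp{c}$ is symmetric in $a, b, c$. By inspection, $ab > 0$ if and only if $a > \comp{b}$. This settles the case where one of the three elements is $1$. Otherwise let $\omega$ be the sum of their weights. The relation holds if $\omega < 1$ and fails if $\omega > 1$. Suppose that $\omega = 1$. If $c$ has weight $0$, then $\comp{c} = \pair{1}{\infty}$ and the relation fails. If $c$ has positive weight, the relation can only hold when $ab$ is exceptional. Going through the exceptions shows that for $\omega = 1$ it holds exactly when
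\begin{align*}
  \{ a, b, c \} = \{ \pair{\alpha_{i}}{g}, \pair{\alpha_{i+1}}{g'}, \pair{\beta_{i}}{\infty} \} \text{ for some } i \text{ and some } g > -g'.
\end{align*}
This condition is symmetric. Consequently $ab \leq c \iff a \comp{c} \leq \comp{b} \iff b \leq \comp{a \comp{c}}$, which proves residuation.

For associativity it suffices to show that $(ab)c$ is symmetric in $a, b, c$ when none of them is $1$. In that case $ab \neq 1$ too. If $\omega > 1$, then $(ab)c = 0$. If $\omega = 1$, then $(ab)c$ is $\pair{1}{\infty}$ or $0$ according to whether $ab > \comp{c}$ holds. If $\omega < 1$, then either $ab$ has second component $-\infty$, or it is an exceptional product and has weight greater than $\frac{1}{2}$. In both cases $(ab)c = \pair{\omega}{-\infty}$.
\end{proof}

Let $\alg{M}_{k}$ be the expansion of $\alg{C}(\{ 0 \})$ by the operators
\begin{align*}
  \Dia \pair{t}{0} & \assign \pair{t}{\infty} & & \text{and} & \Box \pair{t}{0} & \assign \pair{t}{-\infty},
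\end{align*}
which fix all other elements. The prototype of this algebra is the three-element MV-chain whose middle element is rounded up by $\Dia$ and down by $\Box$ (see~\cite{CMT}). There the cycle of negations has length one.

\begin{fact} \label{fact: fails}
Both $(\kappa_{k})$ and $(\lambda_{k})$ fail in $\alg{M}_{k}$.
\end{fact}

\begin{proof}
Take $p \assign \pair{\alpha_{1}}{0}$ and $q_{i} \assign \pair{1 - \beta_{i}}{-\infty}$. Then $\Dia q_{i} = q_{i} = \Box q_{i}$, so $\delta_{i} = 1$. Moreover,
\begin{align*}
  \pair{\alpha_{i}}{0} \to q_{i} = \comp{\pair{\alpha_{i}}{0} \cdot \pair{\beta_{i}}{\infty}} = \comp{\pair{1 - \alpha_{i+1}}{0}} = \pair{\alpha_{i+1}}{0}.
\end{align*}
Thus $f_{k} = g_{k} = p$, and both inequalities reduce to $\Dia p \leq \Box p$, which is false.
\end{proof}

\begin{proposition}[Small subalgebras are functional] \label{prop: small subalgebras}
Each subalgebra of $\alg{M}_{k}$ with fewer than $k$ generators embeds into the functional algebra $\alg{C}(\Z)^{\Z}$.
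\end{proposition}

\begin{proof}
Let $V$ be the $\Q$-linear span of $1$ and the weights of the generators. The elements with weight in $V$ form a subalgebra $\alg{S}$ of $\alg{M}_{k}$, and it suffices to embed $\alg{S}$. Since $\dim V \leq k$, some $\alpha_{i}$ lies outside $V$. The indices $i$ with $\alpha_{i} \in V$ therefore form a union of paths in the cycle. We can thus assign signs $\varepsilon_{i} = \pm 1$ to them so that $\varepsilon_{i+1} = -\varepsilon_{i}$ whenever both signs are defined. For $w \in \Z$ define $h_{w}\colon \alg{S} \to \alg{C}(\Z)$ by
\begin{align*}
  h_{w} \pair{\alpha_{i}}{0} & \assign \pair{\alpha_{i}}{\varepsilon_{i} w}, & h_{w} \pair{1 - \alpha_{i}}{0} & \assign \pair{1 - \alpha_{i}}{-\varepsilon_{i} w}, & h_{w} \pair{t}{\pm \infty} & \assign \pair{t}{\pm \infty}.
\end{align*}
This is an order embedding which preserves weights, constants, and complements.

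It also preserves products. The comparison $g > -g'$ in the definition of a product is unaffected by $h_{w}$ if $g$ or $g'$ is infinite. If both are $0$, then the weights are $\alpha_{i}$ and $1 - \alpha_{i}$, or $\alpha_{i}$ and $\alpha_{i+1}$. The new second components are then opposite integers, and the comparison remains false. In the second and third exceptions, both $\alpha_{i}$ and $\alpha_{i+1}$ lie in $V$, and the product is preserved because $\varepsilon_{i} = -\varepsilon_{i+1}$.

Finally, as $w$ ranges over $\Z$, the elements $h_{w} \pair{t}{0}$ have join $\pair{t}{\infty}$ and meet $\pair{t}{-\infty}$. The map $a \mapsto (h_{w}(a))_{w \in \Z}$ thus preserves $\Dia$ and $\Box$ as well.
\end{proof}

\begin{theorem}[No axiomatization in finitely many variables] \label{thm: no axiomatization}
Let $m \in \N$, and let $Q$ be a set of quasiequations in at most $m$ variables which hold in all functional algebras over complete IMTL-chains. Then $Q$ entails neither $(\kappa_{k})$ nor $(\lambda_{k})$ for any odd $k > \max(m,1)$. Consequently, none of the following equational theories has a basis in finitely many variables:
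\begin{enumerate}[(i)]
\item the theory of the functional algebras over any class of complete semilinear commutative residuated lattices which contains all complete IMTL-chains,
\item the theory of the crisp Kripke models over all complete MTL-chains, or over all complete IMTL-chains.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: small subalgebras}, each $m$-generated subalgebra of $\alg{M}_{k}$ satisfies $Q$. Hence $\alg{M}_{k}$ satisfies $Q$, and Fact~\ref{fact: fails} proves the first claim. Each theory in (i) and (ii) holds in the functional algebras over complete IMTL-chains. By Fact~\ref{fact: valid} it contains $(\kappa_{k})$ for all odd $k$ or $(\lambda_{k})$ for all odd $k$.
\end{proof}

A schematic rule which preserves truth at all worlds of a model is a valid quasiequation. None of these logics therefore has a complete Hilbert calculus with finitely many axiom schemata and finitely many such rules. Item (i) covers the one-variable fragments of MTL and IMTL. It also covers uninorm logic and its involutive version, since adding constants for the bounds does not affect the proof.

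\section{Open problems}
\label{sec: problems}

Our algorithm runs two searches in parallel, and the proof gives no bound on the size of a certificate.

\begin{problem}
What is the complexity of the one-variable fragment of MTL, and of its local modal logic?
\end{problem}

Integrality enters the decision procedure through the fact that tables are closed under multiples. Without it, a different notion of finite description is needed.

\begin{problem}
Is the one-variable fragment of first-order uninorm logic decidable?
\end{problem}

The proof of $(\lambda_{k})$ uses the accessibility of the same two worlds $k$ times, so it does not apply when accessibility is many-valued.

\begin{problem}
Is the modal logic of all Kripke models over MTL finitely axiomatizable?
\end{problem}

Finally, Theorem~\ref{thm: decidability} provides a recursive set of axioms for the one-variable fragment, but not an informative one.

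\begin{problem}
Find a natural infinite axiomatization of the one-variable fragment of MTL.
\end{problem}

\end{document}
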